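# Non-ohmicity of diffusive 2D metals without local equilibrium

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the non-ohmic resistance of a long diffusive film with a $T^2$ electron-phonon rate, without assuming an electron temperature. For an energy-independent electron-electron kernel of any strength, the nonlinear kinetic equation reduces exactly to an ordinary differential equation with a unique solution. The temperature read from the resistance exceeds its local-equilibrium value by a factor between 1 and 1.096…, and both bounds are sharp. Without electron-electron collisions the kinetics is exactly linearizable, and the steady state at zero bath temperature is an error function. For an arbitrary electron-electron kernel, including the diffusive one, the weak-field non-ohmicity lies between 0.99 and 1.77 times its local-equilibrium value.

## I. Introduction

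A current heats the electrons of a cold metal until phonon emission balances the Joule power. Since the resistance of a disordered film depends on the state of its electrons, deviations from Ohm's law measure the electron-phonon coupling [1]. Ceder, Agam and Ovadyahu [2] turned this observation into a scaling analysis. In Au-doped indium oxide they found $\tau_{ep}^{-1}\propto T^2$, as in the mechanism of Sergeev and Mitin [3]. For a long film with $R(T)\simeq R_D(1-\gamma\ln T)$ in a field $F$, their result is ($\hbar=k_B=1$)

$$
\frac{\Delta R}{R}=-\frac{\gamma}{4}\ln(1+\xi),\qquad \xi=\frac{(eF)^2}{\eta T^4},\tag{1}
$$

where $\eta$ measures the coupling. It assumes that electron-electron collisions are fast enough to impose a Fermi distribution, of temperature $T_{\rm eff}=T(1+\xi)^{1/4}$.

This assumption remains the basis for interpreting heating experiments [4,5], because without it one faces a nonlinear integro-differential equation. That equation was formulated long ago [6], and has been studied asymptotically by Nagaev [7] and numerically by Naveh, Averin and Likharev [8]. The closest exact result is due to Kabanov and Alexandrov [9]. For the two collision kernels used below, they mapped the *linearized* equation onto a Schrödinger problem by a Fourier transform in energy. Baranov and Kabanov [10] included non-equilibrium phonons, also to linear order. Nonlinear solutions are known when the collision integral is replaced by a Fokker-Planck operator [11], but this requires small energy transfers and does not apply at low temperature.

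Here we show that the Fourier transform makes the *full nonlinear* collision integrals local. Let $\alpha$ and $\beta$ be the strengths of the electron-phonon kernel and of a constant electron-electron kernel, and let $r=\beta/(\alpha+\beta)$. We prove that for every $F\ne0$, $T$ and $r<1$ there is exactly one steady state, and that

$$
\frac{\Delta R}{R}=-\frac{\gamma}{4}\ln\big[(1+\xi)\,\Theta(\xi,r)\big],\qquad 1<\Theta\le\Theta_0=\frac{e^{4+2C}}{120}=1.443\ldots\tag{2}
$$

Here $C$ is Euler's constant. The factor $\Theta$ is non-increasing in $r$. It tends to 1 as $r\to1$, which recovers Eq. (1), and to $\Theta_0$ for $r=0$, $\xi\to\infty$. In weak fields we allow any electron-electron kernel, and obtain

$$
\frac{\Delta R}{R}\simeq-\frac{\gamma}{4}Z\xi,\qquad 0.991<Z<1.764.\tag{3}
$$

These results are derived in Section II. Their use in extracting $\eta$ is discussed in Section III.

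## II. Theory

The resistance and the collision integrals are both simple functionals of the Fourier transform of $-\partial f/\partial\epsilon$, where $f$ is the distribution function. We first find the equation for this transform. We then construct its steady solution, bound it on both sides, and deduce the scaling function.

Far from the contacts, $f$ depends on position only through the energy $\epsilon$ measured from the local chemical potential. Diffusion in space then becomes diffusion in energy [7,8]:

$$
\partial_sf=D(eF)^2\partial_\epsilon^2f+\alpha I[f,N]+\beta I[f,n].\tag{4}
$$

Here $s$ is time, $D$ is the diffusion constant, and $N$ is the Bose function at the bath temperature. With $f_\pm=f(\epsilon\pm\omega)$,

$$
I[f,N]=\int_0^\infty\! d\omega\,\omega\big\{N(\omega)(f_++f_--2f)+(1-f)f_+-f(1-f_-)\big\},\tag{5}
$$

$$
\omega\,n(\omega)=\int d\epsilon\,f_+(1-f).\tag{6}
$$

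The term $\alpha I[f,N]$ is the electron-phonon integral of Ref. [2] with kernel $\alpha\omega$. Since $\int d\epsilon\,f_-(1-f)=\omega(n+1)$, the term $\beta I[f,n]$ is the usual two-body integral with a constant matrix element.

We admit any $f$ with $0\le f\le1$, $f(-\infty)=1$ and $f(\infty)=0$, for which $\rho=-\partial_\epsilon f$ obeys $\int(1+\epsilon^4)|\rho|\,d\epsilon<\infty$. Averages with weight $\rho$ are denoted by brackets. We fix the origin of energy by $\langle\epsilon\rangle=0$, and define

$$
\sigma^2=\langle\epsilon^2\rangle,\qquad\phi(t)=\langle e^{i\epsilon t}\rangle,\qquad\Psi(t)=\frac{1-|\phi|^2}{t^2}.
$$

For a Fermi function, $\phi=\phi_T=\pi Tt/\sinh\pi Tt$.

We take the resistance to vary through the Altshuler-Aronov correction. Its form for arbitrary $f$ is Eq. (63) of Schwab and Raimondi [12]. In a uniform system $f$ enters that formula only through $|\phi(t)|^2$, so $|\phi|^2$ replaces $\phi_T^2$ in the equilibrium expression $\gamma\int dt\,\phi_T^2/t$ for the relative correction. The direct action of the field on the diffuson is smaller by $1/(T_{\rm eff}\tau_{ep})$ [12] and is neglected. Thus, to leading order in $\gamma$, we have $\Delta R/R=-\gamma\ln(T_R/T)$. The resistance temperature $T_R$ and the noise temperature $T_N$ [7] are

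$$
\ln\frac{T_R}{T}=\int_0^\infty\frac{dt}{t}\big(\phi_T^2-|\phi|^2\big),\qquad T_N=\int d\epsilon\,f(1-f)=\frac1\pi\int_0^\infty\!\Psi\,dt.\tag{7}
$$

The value of $T_R$ does not depend on the reference temperature in (7), so it is defined for a bath at $T=0$ as well.

To transform Eq. (4), note that

$$
\int_0^\infty\!\omega f_+\,d\omega=\frac12\int_\epsilon^\infty\!(x-\epsilon)^2\rho\,dx,\qquad\int_0^\infty\!\omega(1-f_-)\,d\omega=\frac12\int_{-\infty}^\epsilon\!(x-\epsilon)^2\rho\,dx.
$$

The sum of these integrals is $(\epsilon^2+\sigma^2)/2$, whatever the shape of $f$. Applying $-\partial_\epsilon$ to the $N$-independent part of (5) therefore gives

$$
\int_\epsilon^\infty x\rho(x)\,dx-\tfrac12(\epsilon^2+\sigma^2)\rho,\tag{8}
$$

whose Fourier transform is $-\phi'/t+(\phi''-\sigma^2\phi)/2$. The remaining part of $I[f,n]$ is a convolution. It transforms to $-m\phi$, where

$$
m(t)=2\int_0^\infty\!\omega n(\omega)(1-\cos\omega t)\,d\omega=\sigma^2-\Psi(t)\ge0.\tag{9}
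$$

The second form follows from $\omega n=\iint\rho(x)\rho(x')\max(x-x'-\omega,0)\,dx\,dx'$. For the phonons, $m$ is replaced by its equilibrium value $m_T$. We combine this with the field term into

$$
M=\lambda t^2+m_T,\qquad\lambda=\frac{D(eF)^2}{\alpha},\qquad m_T=\frac{\pi^2T^2}{3}-\frac1{t^2}+\frac{\pi^2T^2}{\sinh^2\pi Tt}.
$$

Equation (4) becomes, without approximation,

$$
\frac{2}{\alpha+\beta}\,\partial_s\phi=\phi''-\frac2t\phi'-\big[\sigma^2+2(1-r)M+2rm\big]\phi.\tag{10}
$$

For $\beta=0$ the only nonlinearity is the number $\sigma^2=-\phi''(0)$. It can be removed by a normalization, as in replicator-mutator equations [13]. Let $\psi$ solve the linear equation

$$
\frac2\alpha\,\partial_s\psi=\psi''-\frac2t\psi'-2M\psi.\tag{11}
$$

At $t=0$ the right-hand side equals $-\psi''(0)$, so $\phi=\psi(t,s)/\psi(0,s)$ solves (10). This holds for any excitation strength. At $T=0$, substitution in (10) shows that $\phi=e^{-\sigma^2t^2/2}$ is stationary when $\sigma^4=2\lambda$. Hence

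$$
f(\epsilon)=\frac12\,{\rm erfc}\Big(\frac{\epsilon}{\sqrt2\,\sigma}\Big),\qquad\sigma^4=\frac{2D(eF)^2}{\alpha}\qquad(T=\beta=0).\tag{12}
$$

The first term of (8) is $\sigma^2$ times the zero-bias transform of probability theory, whose fixed point is the Gaussian [14].

From now on we consider steady states with $\lambda>0$, $T\ge0$ and $0\le r<1$. At small $t$ we have $m=Pt^2+o(t^2)$, where $P=(\langle\epsilon^4\rangle+3\sigma^4)/12$. The order $t^2$ of (10) gives the energy balance

$$
P=\lambda+\frac{\pi^4T^4}{15}=\frac{\pi^4T_{\rm eff}^4}{15},\qquad\eta=\frac{\pi^4\alpha}{15D}.\tag{13}
$$

(The relation between $\eta$ and $\alpha$ in Ref. [2] contains an extra factor $7/8$, which we do not reproduce. It does not affect the fitted $\eta$.)

To show that a steady state exists, we seek a mixture of error functions, $\phi=\int\mu(dv)e^{-vt^2/2}$. Here $\mu$ is a probability measure on $v\ge v_0=\sqrt{2(1-r)\lambda}$, so the Pauli bounds hold automatically. Let $j_\mu(u)$ be half the probability that the sum of two independent samples of $\mu$ exceeds $u$. Denoting averages over $\mu$ by a bar, we have

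$$
m=\int_0^\infty\! j_\mu(u)\big(1-e^{-ut^2/2}\big)du,\qquad\int j_\mu\,du=\bar v=\sigma^2,\qquad2\int uj_\mu\,du=\overline{v^2}+\sigma^4=4P.
$$

The Fermi function is itself such a mixture [15], because $\phi_T=\prod_{l\ge1}(1+T^2t^2/l^2)^{-1}$. Call its kernel $j_T$, and put $j=(1-r)j_T+rj_\mu$. The steady form of (10) is then

$$
\int\mu(dv)\Big\{-2(v^2-v_0^2)h'(v)+(v-\bar v)h(v)+2\int_0^\infty\! du\,j(u)\big[h(v+u)-h(v)\big]\Big\}=0\tag{14}
$$

for $h(v)=e^{-vt^2/2}$.

Restrict $v$ to $[v_0,v_1]$, and replace $v+u$ by $\min(v+u,v_1)$. The last two terms of (14) define a signed measure $Q[\mu]$ of zero mass, with $Q[\mu]\ge-q\mu$ for a constant $q$ independent of $\mu$. Take the probability measure $\mu+Q[\mu]/q$, and transport it along $\dot v=-2(v^2-v_0^2)$ for an exponentially distributed time of mean $1/q$. This defines a weakly continuous map of the probability measures on $[v_0,v_1]$ into themselves. By the Schauder-Tychonoff theorem it has a fixed point, which satisfies the truncated Eq. (14) for all smooth $h$.

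For $h=v$, truncation only lowers the last term of (14), so $4(1-r)(\lambda+\pi^4T^4/15-P)\ge0$. Thus $\overline{v^2}$ is bounded uniformly in $v_1$. As $v_1\to\infty$, a subsequence converges weakly together with $\bar v$. For $h=e^{-vt^2/2}$ the truncation error is $O(e^{-v_1t^2/2})$. The limit therefore solves (14) and is an admissible steady state.

We next establish three inequalities valid for *every* admissible steady state. The function $g=\phi/t$ obeys

$$
g''=Ug,\qquad U=\frac2{t^2}+\sigma^2+2(1-r)M+2rm>0.\tag{15}
$$

Up to a constant factor, the decaying solution of this equation is unique, positive and decreasing. Since $\phi(0)=1$, it follows that $\phi$ is real and positive. Also $(\phi'/t^2)'>0$ by (10), so $\phi'<0$ and $\phi<1$. Define

$$
G=g^2,\qquad Y=-g'/g,\qquad H=M+t^{-2},\qquad d=M-m,\qquad b=d'.
$$

Then $G=H-d-\sigma^2$, $U=\sigma^2+2H-2rd$, and $G\le t^{-2}\le H$.

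The first inequality is

$$
b\ge0,\qquad\text{and hence}\qquad d\ge0.\tag{16}
$$

The square of a solution of (15) satisfies $G'''=4UG'+2U'G$. In terms of $b$ this reads

$$
b''=\big[12H-4(1-r)G\big]b+(4+8r)\,d\,G'-S,\tag{17}
$$

$$
S=12HH'-H'''=12\lambda\big[(t^2m_T)'+2\lambda t^3\big].
$$

Here $S>0$, because $\sinh^3x\ge x^3\cosh x$ implies $m_T'\ge0$. The ratio $b/t$ tends to 0 as $t\to0$, by (13), and to $2\lambda$ as $t\to\infty$. Suppose it has a negative minimum $-\kappa$. At that point

$$
b''\ge0,\qquad d\ge-\kappa t^2/2,\qquad0<-G'=b-M'+2t^{-3}<2t^{-3}.
$$

Equation (17) then gives $b''\le-(8+4r)\kappa/t+(4+8r)\kappa/t-S<0$. This contradiction proves (16).

The second inequality concerns $\Lambda=Y'+G$, which vanishes for a Fermi function. From $Y'=Y^2-U$ we get

$$
Y^2-G=3\sigma^2+2(1-r)d+\Lambda.\tag{18}
$$

Differentiating and using $G'=-2YG$ gives $(G\Lambda)'=-2(1-r)Gb$. Therefore

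$$
G\Lambda=2(1-r)\int_t^\infty Gb\,dt'>0.\tag{19}
$$

The Taylor expansion of $\phi$ shows that $G\Lambda\to3\sigma^4-5P$ as $t\to0$. Writing $\sigma^2=\pi^2T_E^2/3$, we conclude from (13) and (19) that $T_E>T_{\rm eff}$. Furthermore, (18) gives $g'^2\ge g^4+\pi^2T_E^2g^2$, which is the statement $\partial_t\,{\rm arsinh}(\pi T_E/g)\ge\pi T_E$. Integration from zero yields

$$
\phi\le\phi_{T_E}<\phi_{T_{\rm eff}}.\tag{20}
$$

The third inequality is

$$
z\equiv-\frac{\phi'}{t\phi}\ge\Psi.\tag{21}
$$

Since $\Lambda=(tz)'-\Psi$, the function $\Xi=t(z-\Psi)$ obeys $\Xi'+2\phi^2\Xi/t=\Lambda+2(1-\phi^2)\Psi>0$. It starts at zero, so it cannot become negative.

We can now compare two steady states, labelled 1 and 2. We claim that

$$
r_1\ge r_2\ \text{ and }\ M_1\le M_2\quad\Longrightarrow\quad\phi_1\ge\phi_2\ \text{ for all }t.\tag{22}
$$

Write $z=\sigma^2+tw$. Equation (10) becomes

$$
w'=z^2-\frac{2(M-rd)}{t^2},\qquad w=(\sigma^4-2P)t+o(t).\tag{23}
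$$

By (16) and the hypotheses,

$$
\begin{aligned}(M_1-r_1d_1)-(M_2-r_2d_2)&=(1-r_1)(M_1-M_2)-(r_1-r_2)d_2+r_1(m_1-m_2)\\&\le r_1(m_1-m_2).\end{aligned}\tag{24}
$$

Suppose that $a=\sigma_1^2-\sigma_2^2>0$. Since $P_1\le P_2$, we have $w_1>w_2$ at small $t$. As long as this persists, $z_1\ge z_2+a$ and $\phi_1^2\le\phi_2^2e^{-at^2}$, so

$$
m_1-m_2\le a-\phi_2^2\,\frac{1-e^{-at^2}}{t^2}\le t^2\Big(a\Psi_2+\frac{a^2}2\Big).
$$

Equations (21), (23) and (24) then give

$$
(w_1-w_2)'\ge2a(z_2-r_1\Psi_2)+(1-r_1)a^2\ge(1-r_1)a^2.
$$

Thus $w_1>w_2$ persists for all $t$, and $Y_1=1/t+tz_1$ grows at least as $t^3$. But $U_1=O(t^2)$, so eventually $Y_1'\ge Y_1^2/2$, and $Y_1$ diverges at finite $t$. This is impossible for $g_1>0$. Hence $a\le0$.

It follows from (24) that

$$
U_1-U_2\le(1+2r_1)a+2r_1(G_1-G_2)\le2r_1(G_1-G_2).
$$

On a maximal interval where $g_1<g_2$, the Wronskian $W=g_1'g_2-g_1g_2'$ is therefore non-increasing. At the left end $W\le0$. (If that end is $t=0$, then $a=0$ and $W=\phi_1\phi_2(w_2-w_1)\to0$.) At the right end, finite or infinite, $W\ge0$. So $W\equiv0$ and $g_1=g_2$ on the interval, a contradiction. This proves (22).

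For equal parameters, (22) shows that the steady state is unique. It also shows that $T_R$ and $T_N$ are non-decreasing in $|F|$ and $T$, and non-increasing in $\beta$. Since $M\le Pt^2$, we may take for state 2 the solution (12) with $\lambda$ replaced by $P$. Together with (20), this gives

$$
\exp\big(-t^2\sqrt{P/2}\,\big)\le\phi(t)<\phi_{T_{\rm eff}}(t),\qquad t>0.\tag{25}
$$

The upper bound is approached as $r\to1$. Indeed, $\overline{v^2}$ stays bounded, so the measures $\mu$ converge along a subsequence together with $\bar v$. The limit solves $g''=2g^3+3\sigma^2g$, and is therefore a Fermi function. Its temperature is at least $T_{\rm eff}$ by (20), and at most $T_{\rm eff}$ by (13) and Fatou's lemma. As $\phi$ is monotonic in $r$, the integrals (7) converge as well.

To evaluate $T_R$ for the Gaussian we use, as $\nu\to0$,

$$
\int_0^\infty\! t^{\nu-1}\phi_T^2\,dt=\frac{\Gamma(\nu+2)\zeta(\nu+1)}{(2\pi T)^\nu}\simeq\frac1\nu+1-\ln2\pi T,\qquad\int_0^\infty\! t^{\nu-1}e^{-\sigma^2t^2}dt\simeq\frac1\nu-\frac C2-\ln\sigma.
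$$

Thus the state (12) has $T_R=\sigma e^{1+C/2}/2\pi$, while (7) gives $T_N=\sigma/\sqrt\pi$. With $\sigma^4=2P$, Eq. (25) yields the sharp bounds

$$
1<\Big(\frac{T_R}{T_{\rm eff}}\Big)^4\le\frac{e^{4+2C}}{120},\qquad1<\Big(\frac{T_N}{T_{\rm eff}}\Big)^4\le\frac{2\pi^2}{15}.\tag{26}
$$

Finally, when $t$ is measured in units of $1/T$, the steady equation contains only $\xi$ and $r$. By uniqueness, $\Theta=(T_R/T_{\rm eff})^4$ depends on these two variables alone. This completes the derivation of Eq. (2).

In a strongly disordered film the electron-electron kernel is enhanced at small energy transfer. To cover this case we work to first order in $F^2$, and bound the response for any kernel in terms of the response at $\beta=0$. We calculate the latter first, in units where $\pi T=1$.

Add a small term $k(t)$ to the square bracket of (10) at equilibrium. The field corresponds to $k=2\lambda t^2$. Put $Y=\coth t+y$, where $y=\delta\sigma^2t+O(t^3)$. Linearizing $Y'=Y^2-U$ and differentiating gives

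$$
y''-2(y\coth t)'=-k'.\tag{27}
$$

Let $c=\coth t-1$ and $\ell=-\ln(1-e^{-2t})$. By (7), $\delta\ln T_i=2\int_0^\infty yJ_i\,dt$ for $i=N,R$, with $J_N=c$ and $J_R=tc+\ell$. Differentiation shows that the adjoint equation $\Omega_i''+2\coth t\,\Omega_i'=-2J_i$ is solved by

$$
\Omega_N=(1+t)c,\qquad\Omega_R=\Big(t+\frac{t^2}2\Big)c+\ell+\frac12{\rm Li}_2(e^{-2t})\coth t.
$$

Both functions decay at infinity, and behave as ${\rm const}/t$ with no constant term at the origin. Multiplying (27) by $\Omega_i$ and integrating by parts therefore leaves no boundary terms:

$$
\delta\ln T_i=\int_0^\infty k'\,\Omega_i\,dt.\tag{28}
$$

In the energy representation, $\delta\ln T_i=\int o_i\,\delta f\,d\epsilon$, where

$$
o_i(\epsilon)=2\int_0^\infty p_i(t)\frac{\sin\epsilon t}{\sinh t}\,dt,\qquad p_N=1,\quad p_R=t.
$$

Consider a source $f_0(1-f_0)o_i$ in Eq. (4), where $f_0$ is the Fermi function. Since $f_0(1-f_0)=-T\partial_\epsilon f_0$, the convolution theorem shows that it corresponds, up to a factor independent of $i$, to

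$$
k_i(t)={\rm P.V.}\!\int_{-\infty}^\infty p_i(|x|)\,(t-x)\big[\coth x+\coth(t-x)\big]dx.
$$

Splitting each $\coth$ into a sign function and a decaying part gives $k_N'=2t$ and $k_R'=2\int_0^tx\coth x\,dx$. The field is thus the source conjugate to $T_N$.

The responses $A_{ij}=\int_0^\infty k_i'\Omega_j\,dt$ are found by expanding in powers of $e^{-2t}$, after one integration by parts in the case of $k_R$. They are

$$
\begin{aligned}A_{NN}&=\zeta(2)+\zeta(3),\qquad A_{NR}=A_{RN}=\tfrac32\zeta(3)+\tfrac{11}8\zeta(4),\\A_{RR}&=2\zeta(4)+\tfrac78\zeta(5)+\tfrac34\big[\zeta(4,1)+\zeta(3,2)\big]+\tfrac12\big[\zeta(2,3)+\zeta(2,1,2)\big]\\&=2\zeta(4)+\tfrac{11}4\zeta(5)-\tfrac12\zeta(2)\zeta(3).\end{aligned}\tag{29}
$$

In the multiple zeta values the first argument belongs to the largest summation index. We used the classical evaluations $\zeta(4,1)=2\zeta(5)-\zeta(2)\zeta(3)$, $\zeta(3,2)=3\zeta(2)\zeta(3)-\frac{11}2\zeta(5)$, and $\zeta(2,1,2)=\zeta(2,3)=\frac92\zeta(5)-2\zeta(2)\zeta(3)$.

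Now include electron-electron collisions with any kernel, and write $\delta f=f_0(1-f_0)\chi$. The linearized operators $\mathcal L_{ep}$ and $\mathcal L_{ee}$ are symmetric and non-negative with weight $f_0(1-f_0)$. Energy conservation gives $\mathcal L_{ee}\epsilon=0$. The standard variational principle [16] reads

$$
\big(o,(\mathcal L_{ep}+\mathcal L_{ee})^{-1}o\big)=\sup_\chi\big[2(o,\chi)-(\chi,\mathcal L_{ep}\chi)-(\chi,\mathcal L_{ee}\chi)\big].
$$

Dropping $\mathcal L_{ee}$ gives an upper bound. Restricting to $\chi\propto\epsilon$ gives a lower bound, which is the local-equilibrium response. In that case the two thermometers agree, so all four responses are equal. Their value in the normalization of (29) is $15/8$, because $\delta\ln T_{\rm eff}=15\lambda/4$.

Let $Z_{ij}$ be the exact response divided by this value, and let $B_{ij}=\frac8{15}A_{ij}-1$. Applying the two bounds to all combinations of $o_N$ and $o_R$ shows that the matrix with entries $Z_{ij}-1-B_{ij}/2$ lies between $-B/2$ and $B/2$. The Cauchy-Schwarz inequality then gives

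$$
\Big|Z_{RN}-1-\tfrac12B_{RN}\Big|\le\tfrac12\sqrt{B_{NN}B_{RR}}.\tag{30}
$$

From (29), $B_{NN}=0.5184$, $B_{RN}=0.7553$ and $B_{RR}=1.1480$. This proves Eq. (3) with $Z=Z_{RN}$. For the noise, the same argument gives $1\le Z_{NN}<1.519$. Each bound in (3) is within 1% of the best possible one, since $Z=1$ in local equilibrium, while without electron-electron collisions

$$
Z=\frac45\zeta(3)+\frac{11}{15}\zeta(4)=1.755\ldots\tag{31}
$$

## III. Data analysis and discussion

Equation (2) shows that resistance curves collapse as a function of $F/T^2$ for any strength of a constant electron-electron kernel. Reading the collapse in Ref. [2] as a signature of the $T^2$ law therefore does not require local equilibrium. For the same reason, a good collapse does not show that the electrons are thermalized.

The coupling constant is more sensitive. A measured point determines $X=\exp[-4\Delta R/(\gamma R)]$, and (2) converts it into the bracket

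$$
\frac{X}{\Theta_0}-1\le\frac{(eF)^2}{\eta T^4}<X-1,\tag{32}
$$

which needs no knowledge of $\beta$. A fit of strong-field data to Eq. (1) underestimates $\eta$ by a factor of at most $\Theta_0$. The true electron-phonon length, $L_{ep}\propto\eta^{-1/2}$, is then at most 17% below the fitted one. For weak-field data and any electron-electron kernel, it is at most 25% below or 0.5% above. Here $R$ is the ratio of voltage to current. For the differential resistance one applies $1+F\partial_F$ to Eq. (2).

We have not refitted the data of Ref. [2]. In such resistive films thermalization is presumably fast, and the correction should be well below these limits. It is expected to matter most in good conductors, where electron-electron scattering is weak.

Agreement between two thermometers in strong fields is a poor test of local equilibrium. For the distribution (12), $T_R/T_N=e^{1+C/2}/(2\sqrt\pi)=1.023$, although $\eta$ exceeds its fitted value by 44%. Weak fields discriminate better. There the ratio $\delta T_R/\delta T_N$ equals 1 in local equilibrium, and $A_{RN}/A_{NN}=1.156$ without electron-electron collisions, with no adjustable parameter.

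In summary, for a $T^2$ electron-phonon rate the non-ohmic resistance can be calculated and sharply bounded without an electron temperature. Since (25) holds pointwise in $t$, it also bounds the interaction correction in wires and bulk samples, where only the weight in (7) changes.

The analysis requires (a) a sample much longer than $L_{ep}$; (b) equilibrium phonons with a kernel linear in frequency; and (c) a resistance that varies through the interaction correction, with weak localization suppressed or constant. The noise results do not need (c). The scaling function is given in closed form only in the limits described above, and otherwise as the unique solution of an ordinary differential equation. Equation (2) is proved for a constant electron-electron kernel. For the diffusive kernel we have established only the weak-field bound (3), and its extension to strong fields remains open.
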